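\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[round,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Attention and the Wisdom of Crowds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a group can be more accurate than its members when attention is costly. Each agent has one opportunity to flexibly acquire information about which of two equally likely states holds. The agents interact through an arbitrary protocol and reach a common decision. With entropy costs, no equilibrium of any protocol is more accurate than the best agent deciding alone, and accuracy is strictly lower if two agents ever both pay attention. The same holds for drift-diffusion costs when attention precedes communication. Under that timing, and for identical agents with any posterior-separable cost that has diminishing returns, the response of individual accuracy to incentives determines the smallest possible group error within a factor of four. If agents may disagree, everyone can learn, and the optimal error with $n$ agents is of order $\sqrt{\log n/n}$. Finally, with entropy costs, a group that agrees cannot improve on an individual's error exponent even with many states and repeated attention.
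\end{abstract}

\section{Introduction}

Many decisions are entrusted to groups in the hope that several people will notice more than one. Juries listen to testimony, medical teams review scans, and investment committees read filings. The usual justification, which goes back to Condorcet, is that independent mistakes wash out when judgments are combined. But each member decides how closely to look at the evidence, and a member who can lean on colleagues has less reason to look closely. This paper asks which force wins: can people who choose how much attention to pay be more accurate together than one of them would be alone?

\citet{DH} study how incentives for attention shape social learning. Alongside their experiment, they derive the predictions of posterior-separable costs, including the entropy and drift-diffusion models, for one person who expects to see one peer's guess. Generically, this person either pays no attention or ignores the peer. That result leaves open what a society can achieve. Larger groups have equilibria in which many people pay attention and all of their signals are used. A designer could also choose a voting rule or a communication network, consult people in a secret order, check their reports against each other, or commit to bad decisions as a threat.

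Our main result is that under entropy costs none of these instruments helps. We take the decision problem of \citet{DH} and allow any number of agents, with different stakes and costs, to interact through any finite protocol. Each agent can pay attention once, before or after hearing from others. In every equilibrium that ends in a common decision, that decision is at most as accurate as the best agent would be alone. It is strictly less accurate if there is any chance that two agents both pay attention. The same conclusions hold for drift-diffusion costs when attention comes before communication, as it does in the experiment.

We then identify the property of costs behind this result. Plot an individual's accuracy against her reward for being correct. For all posterior-separable costs with diminishing returns, this curve gives an explicit bound on the accuracy of every consensus. When agents are identical and attend before communicating, a version of majority rule comes within a factor of four of the implied bound on the error. So a crowd can be much wiser than an individual precisely when individual accuracy responds weakly to incentives, in a sense that can be checked with single-agent data.

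The requirement of agreement is essential. If a mediator can occasionally leave each agent to act on her own report, then everyone can become accurate. We show that the optimal error is of order $\sqrt{\log n/n}$ when attention comes first, whereas it would be exponentially small with free signals. Our last result allows any finite number of states, any full-support prior, and any number of rounds of attention. A group can then gain by dividing up the question, but with entropy costs its error cannot fall at a faster exponential rate in the stakes than an individual's.

\section{Related Literature}

Our results relate most closely to work on committees with costly information. Most of this work lets each member buy one signal of fixed precision. \citet{Mukhopadhaya} shows that larger juries can be less accurate in symmetric equilibrium, and \citet{BLS} show that this conclusion depends on equilibrium selection. \citet{Persico}, \citet{GY}, \citet{GS} and \citet{KS} study optimal committees, whose form depends on the parameters and which can use many signals. \citet{Martinelli} and \citet{KitSek05} let voters choose their precision and determine the accuracy of large majority elections, and \citet{KitSek08} compare majority rule with delegation under Gaussian noise. We let agents choose any signal structure, and we bound all equilibria of all protocols at every group size.

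Two recent papers use costs like ours. \citet{GH} study elections with entropy costs in which voters can attend to opinion polls as well as to the state. They find that accuracy in the symmetric informative equilibrium does not depend on the size of the electorate, and can be lower without polls. Attention to polls correlates voters' signals, which we do not allow. \citet{Akkar} shows that a dictatorship is the best voting mechanism for a committee facing a lobbyist. The force there is different, since the lobbyist supplies the information and the dictator acquires none.

In the theory of social learning, communication tends to produce agreement \citep{Aumann,GP,GK}. With free signals, agreement in a large group implies learning under broad conditions \citep{MST,MMST}. We find that with costly attention, agreement can rule out any gain from aggregation. The logic resembles the paradox of \citet{GrSt}, and our contribution is to locate the exact ceiling on accuracy. \citet{BV}, \citet{MFP} and \citet{Ali} ask when learning is complete in sequential models with costly information. Our construction without agreement borrows the idea of occasionally isolating agents from \citet{ADLO}.

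Finally, the proofs draw on three known tools: first-order conditions for posterior-separable costs \citep{MM,CDL}, Bessel's inequality as it is used to bound the influence of voters \citep{ODonnell}, and the subadditivity of $\chi^2$-information \citep{AB}. We prove the versions that we need.

\section{Setup}

\subsection{Costs of Attention}

The state $\theta\in\{0,1\}$ has a uniform prior. Each agent $i=1,\dots,n$ ends up with a guess $a_i$ and earns a stake $v_i>0$ if $a_i=\theta$. An \emph{experiment} consists of a finite set of signals and a distribution $f_\theta$ over this set for each state. If agent $i$ holds belief $\mu$ that $\theta=1$ and runs an experiment that leads to the random posterior $p$, she pays
\[
\E[c_i(p)]-c_i(\mu).
\]
The function $c_i:[0,1]\to[0,\infty]$ is continuous, has $c_i(1/2)=0$, and satisfies:
\begin{enumerate}[(1)]
\item \textbf{Convexity}: on $(0,1)$, $c_i$ is finite and twice continuously differentiable with $c_i''>0$.
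\item \textbf{Symmetry}: $c_i(p)=c_i(1-p)$.
\item \textbf{Diminishing returns}: $p(1-p)c_i''(p)$ is nondecreasing on $[1/2,1)$.
\end{enumerate}

These conditions imply $c_i'(p)\to\infty$ as $p\to1$. Acting alone with stake $v\ge0$, agent $i$ acquires and follows a binary symmetric signal whose precision $A_i(v)$ solves
\[
c_i'(A_i(v))=v.
\]
We call $A_i$ her \emph{accuracy curve}. Condition (3) says that the log odds of $A_i(v)$ are concave in $v$. The benchmark for the group is the accuracy of its best member,
\[
p^*=\max_i A_i(v_i).
\]

There are two leading examples. The \emph{entropy cost} of \citet{Sims} has
\[
c_i(p)=\eta_i\big(p\log p+(1-p)\log(1-p)+\log 2\big),\qquad A_i(v)=\frac{1}{1+e^{-v/\eta_i}},
\]
for some $\eta_i>0$. The \emph{drift-diffusion cost} has
\[
c_i(p)=\kappa_i(2p-1)\log\frac{p}{1-p}
\]
for some $\kappa_i>0$. It is the expected cost of watching a Brownian motion with state-dependent drift at a constant price per unit of time \citep{MS}. The expression in (3) equals $\eta_i$ in the first case and $\kappa_i/(p(1-p))$ in the second.

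\subsection{Protocols and Consensus}

A \emph{protocol} is an extensive-form game with finitely many dates and perfect recall. It has two kinds of moves.

\emph{Ordinary moves} are made by agents or by chance from finite sets. They include messages, votes, random meetings, and the recommendations of a mediator. Past ordinary moves determine who moves next, what each agent observes, and the probabilities used by chance.

At an \emph{attention move}, an agent privately chooses an experiment and privately sees its signal. Given the state and the experiment, the signal is independent of everything that came before. It affects others only through her later ordinary moves. We say that she \emph{pays attention} if $f_0\ne f_1$. Until Section~\ref{s:many}, each agent has at most one attention move along any path of play. A protocol is \emph{attention-first} if it opens with the $n$ attention moves.

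The protocol ends with a guess for each agent, which she may choose freely or which may be imposed on her, as under a binding vote. Her payoff is $v_i\mathbf 1_{a_i=\theta}$ minus her attention cost. An \emph{equilibrium} is a Nash equilibrium, allowing finitely supported randomization. The beliefs that enter an agent's cost are computed by Bayes' rule from her own strategy and the others' equilibrium strategies.

A \emph{consensus equilibrium} is one in which, with probability one, all guesses equal a common decision $a$. Its \emph{accuracy} is $P=\Prob(a=\theta)$. Every equilibrium of a voting rule or other collective decision mechanism is a consensus equilibrium. So is any equilibrium in which agents talk on a network until they agree.

\section{The Accuracy of a Consensus}

This section states the main result, derives it from a bound for general costs, and shows that the bound is nearly attained. Proofs are in the appendix.

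\subsection{Entropy and Drift-Diffusion Costs}

Consider three agents with entropy costs and $v_i/\eta_i=3$. Each would be correct 95\% of the time alone. Majority rule has an equilibrium in which each acquires a signal with precision about 75\%, and the group is correct about 85\% of the time. One might hope to do better than 95\% with more agents or a better institution. This is impossible.

\begin{theorem}[No Wisdom of Crowds]\label{t:main}
Suppose that either
\begin{enumerate}[(a)]
\item every agent has an entropy cost, or
\item every agent has an entropy or drift-diffusion cost, and the protocol is attention-first.
\end{enumerate}
Then every consensus equilibrium has accuracy $P\le p^*$. Equality holds only if, with probability one, exactly one agent pays attention. It is attained when a best agent announces her guess and the others copy it.
\end{theorem}

Groups can integrate several people's information in equilibrium, as the example shows. The theorem says that doing so always leaves them strictly less accurate than their best member would be alone.

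The proof is a budget argument. An agent pays attention only to the extent that her signal moves the probability that the group is right. Different agents' signals move this probability in orthogonal directions. The variances they generate therefore sum to at most $P(1-P)$, the variance of the group's success. An accurate group has a small budget of influence to hand out, yet it needs a large amount of information. With entropy costs, influence buys information at the best rate when one agent's signal fully determines the decision.

\subsection{General Attention Costs}

To state the general bound, we measure accuracy on two increasing scales that vanish at $1/2$:
\[
\Phi(p)=\frac{2p-1}{\sqrt{p(1-p)}},\qquad \Gamma(p)=\frac{2p-1}{2p(1-p)}.
\]
An agent who is pivotal with probability $r$ behaves as if her stake were $rv_i$. The best rates at which influence buys accuracy are
\[
\Phi^*=\max_i\sup_{0<r\le1}\frac{\Phi(A_i(rv_i))}{r},\qquad
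\Gamma^*=\max_i\sup_{0<r\le1}\frac{\Gamma(A_i(rv_i))}{r}.
\]
Both are finite, because $A_i$ is continuously differentiable and $A_i(0)=1/2$. Neither changes when we add more agents of the same types.

\begin{theorem}[Accuracy Bound]\label{t:bound}
Let $P$ be the accuracy of a consensus equilibrium.
\begin{enumerate}[(a)]
\item In every protocol, $\Phi(P)\le\Phi^*$.
\item In every attention-first protocol, $\Gamma(P)\le\Gamma^*$.
\end{enumerate}
\end{theorem}

Part (a) bounds accuracy away from one, uniformly over protocols and group sizes. If $\Phi(A_i(v))/v$ is nondecreasing in $v$ for every $i$, then $\Phi^*=\Phi(p^*)$ and the bound becomes $P\le p^*$. The same is true of part (b) with $\Gamma$ in place of $\Phi$. For entropy costs,
\begin{equation}\label{e:entropy}
\Phi(A_i(v))=2\sinh\frac{v}{2\eta_i},\qquad \Gamma(A_i(v))=\sinh\frac{v}{\eta_i},
\end{equation}
so both ratios are strictly increasing. For drift-diffusion costs, the log odds $\ell$ of $A_i(v)$ solve $v=2\kappa_i(\ell+\sinh\ell)$. Hence
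\begin{equation}\label{e:ddm}
\frac{\Gamma(A_i(v))}{v}=\frac{1}{2\kappa_i(1+\ell/\sinh\ell)},
\end{equation}
which is also strictly increasing. This gives the inequality in Theorem~\ref{t:main}.

\subsection{When Are Crowds Wise?}

If accuracy responds weakly to incentives, then $\Gamma^*$ can be far above $\Gamma(p^*)$. In that case groups really can do much better than individuals.

\begin{theorem}[Near-Optimality of Majority Rule]\label{t:majority}
Let all agents have the same stake $v$ and accuracy curve $A$. For every $r\in(0,1]$, majority rule in a committee of possibly random size gives an attention-first protocol with a consensus equilibrium whose error is at most
\begin{equation}\label{e:majority}
\frac32\cdot\frac{r}{\Gamma(A(rv))}.
\end{equation}
Consequently, if $\bar\varepsilon$ solves $\Gamma(1-\bar\varepsilon)=\Gamma^*$, the infimum of the error over all group sizes, attention-first protocols and consensus equilibria lies in $[\bar\varepsilon,4\bar\varepsilon]$.
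\end{theorem}

Whenever this committee is at least as accurate as an individual, its decision need not be binding, because members are willing to follow it.

As an illustration, subjects in \citet{DH} are correct 62.9\% of the time at a stake of \$0.05 and 68.9\% of the time at \$1.25. Multiplying the stake by 25 raises $\Gamma$ only from $0.55$ to $0.88$. If these averages lay on one accuracy curve, then \eqref{e:majority} with $r=1/25$ would give a committee that is at least 89\% accurate at the higher stake. The calculation ignores heterogeneity and non-monetary motives. It does show that the standard costs and the measured response to incentives have opposite implications for the value of groups.

\section{Disagreement, Many States, and Repeated Attention}

\subsection{Learning Without Consensus}

The accuracy bound degrades continuously when agreement is imperfect.

\begin{proposition}[Dissent]\label{p:dissent}
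Fix any equilibrium of any protocol. Let $a\in\{0,1\}$ be any function of the play, such as the most popular guess. Let $P=\Prob(a=\theta)$, and let $D$ be the expected number of agents with $a_i\ne a$. Then
\[
2P-1\le\Phi^*\Big(\sqrt{P(1-P)}+\sqrt D\Big).
\]
\end{proposition}

The bound involves the number of dissenters rather than their share. This leaves room for a large society to learn while each member dissents only rarely. The next result finds the best rate at which it can do so.

\begin{theorem}[Optimal Rate Without Consensus]\label{t:rate}
Let all agents have the same stake and cost. Let $\varepsilon_n$ be the infimum of $\max_i\Prob(a_i\ne\theta)$ over all equilibria of all attention-first protocols with $n$ agents. There are constants $0<k_1<k_2$ such that, for all large $n$,
\[
k_1\sqrt{\frac{\log n}{n}}\le\varepsilon_n\le k_2\sqrt{\frac{\log n}{n}}.
\]
\end{theorem}

For the upper bound, a mediator tells each agent the majority report, except that with a small probability $\delta$ it returns her own report instead. Each agent then acquires a signal whose precision exceeds $1/2$ by at least a multiple of $\delta$, and the majority is reliable once $n\delta^2$ is large. The budget argument no longer applies, because each agent is motivated by her own mistakes rather than by a mistake shared with everyone.

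\subsection{Many States and Repeated Attention}\label{s:many}

Theorem~\ref{t:main} concerns a single yes-or-no question. Suppose instead that $\theta$ takes one of $K\ge2$ values, that agents want to guess it exactly, and that an experiment costs agent $i$ an amount $\eta_i$ times its mutual information with $\theta$ at her current belief. Let $R=\max_i v_i/\eta_i$. For a full-support prior and large $R$, the logit formula of \citet{MM} gives the best individual an error of $(K-1)/(e^R+K-1)$.

A group can now gain by specializing. Let $\theta$ be uniform on $\{0,1\}^2$, and let each of two identical agents decide one coordinate. If the other is correct with probability $p$, each faces a binary problem with stake $pv$. There is thus an equilibrium with $p=1/(1+e^{-Rp})$. Its error is asymptotic to $2e^{-R}$, compared with $3e^{-R}$ for an individual.

Such gains never change the exponent. This remains true when agents can return to the evidence as often as the protocol allows, so that a mediator can also motivate them with the threat of more work.

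\begin{theorem}[No Gain in the Error Exponent]\label{t:many}
Allow any finite number of states, any full-support prior, and any number of attention moves per agent. With entropy costs, the decision $a$ and error $\varepsilon=\Prob(a\ne\theta)$ of every consensus equilibrium satisfy
\[
\mathcal I(\theta;a)\le 2(1+R)^3e^{R}\,\varepsilon,
\]
where $\mathcal I$ is mutual information. Hence $\varepsilon\ge k_0(1+R)^{-3}e^{-R}$ for a constant $k_0>0$ that depends only on the prior.
\end{theorem}

\section{Concluding Discussion}

This paper weighs the statistical benefit of combining judgments against the attention that is lost when people rely on one another. On a symmetric binary question, the entropy model resolves this trade-off in the same way for every institution: a group that agrees is at best as accurate as its best member. For other costs, the answer is governed by how individual accuracy responds to incentives, which experiments can measure. A modeler who adopts entropy or drift-diffusion costs for convenience is therefore also taking a strong position on the value of collective judgment.

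Our model has no transfers, and attention is unobserved and conditionally independent across agents. Within this model one question remains open. For repeated attention we have proved that groups cannot improve the error exponent, but we do not know whether the exact bound $P\le p^*$ continues to hold for two equally likely states.

\appendix

\section{Proofs}

We first establish four lemmas and then prove the results in the text.

Fix an equilibrium. A \emph{history} lists all moves, experiments and signals so far. We place the selection of an experiment and the draw of its signal at consecutive dates. A \emph{situation} $I$ of agent $i$ consists of everything she has observed when she makes an attention move, together with the experiment $(f_0,f_1)$ that she selects. Unless stated otherwise, we consider only situations and signals that have positive probability. Given $I$, write
\[
\mu_\theta=\Prob(\theta\mid I),\qquad \pi(s)=\Prob(s\mid I),\qquad p_\theta(s)=\frac{\mu_\theta f_\theta(s)}{\pi(s)}.
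\]
Let $g_\theta(s)$ be the probability that $a_i=\theta$ when the state is $\theta$ and she sees $s$ in situation $I$.

\subsection{Lemmas}

\begin{lemma}\label{l:rearrange}
Let $c$ satisfy (1)--(3), and let $\sigma(p)=c(p)+(1-p)c'(p)$. For $0<y<x<1$,
\[
\sigma(x)-\sigma(y)\ge c'\Big(\frac{x}{x+y}\Big).
\]
\end{lemma}

\begin{proof}
Let $t=x/(x+y)$ and $w(z)=z(1-z)c''(z)$, so that $\sigma'(z)=w(z)/z$. By (2) and (3), the function $w-w(t)$ is nonpositive on $[1-t,t]$ and nonnegative elsewhere. Therefore
\[
\int_y^x\big(w(z)-w(t)\big)\frac{dz}{z}\ \ge\ \int_{1-t}^t\big(w(z)-w(t)\big)\frac{dz}{z}.
\]
Both intervals have mass $\log(x/y)$ under $dz/z$, so the terms in $w(t)$ cancel. This gives $\sigma(x)-\sigma(y)\ge\sigma(t)-\sigma(1-t)$, and the right side equals $c'(t)$ by symmetry.
\end{proof}

The next lemma says that a signal can move beliefs only as far as its influence justifies.

\begin{lemma}\label{l:foc}
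Every history with positive probability has positive probability in both states. Moreover, fix a situation of agent $i$, a state $\theta$, and signals with $x=p_\theta(s)>y=p_\theta(s')$. Then $r=g_\theta(s)-g_\theta(s')$ lies in $(0,1]$, and
\begin{equation}\label{e:pair}
\frac{x}{x+y}\le A_i(rv_i).
\end{equation}
Consequently,
\begin{equation}\label{e:pair2}
\frac{x-y}{\sqrt{xy}}\le r\,\Phi^*\qquad\text{and}\qquad\frac{x^2-y^2}{2xy}\le r\,\Gamma^*.
\end{equation}
\end{lemma}

\begin{proof}
Suppose agent $i$ changes the probabilities $f_\theta(s)$ in situation $I$ and then responds to each signal exactly as before. The change is unobserved and she has no other attention move. So the probability of $I$, the beliefs $\mu_\theta$ and the numbers $g_\theta(s)$ are unaffected. Her payoff conditional on $I$ is
\[
v_i\sum_{\theta,s}\mu_\theta f_\theta(s)g_\theta(s)-\sum_s\pi(s)c_i(p_1(s))+c_i(\mu_1).
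\]
Wherever $0<p_1(s)<1$, its derivative with respect to $f_\theta(s)$ is
\begin{equation}\label{e:derivative}
\mu_\theta\big[v_ig_\theta(s)-\sigma_i(p_\theta(s))\big],
\end{equation}
where $\sigma_i$ is defined from $c_i$ as in Lemma~\ref{l:rearrange}.

We prove the first claim by induction on dates. Only the draw of a signal depends on the state, so consider such a draw. By induction, $\mu_0,\mu_1>0$. Suppose $f_\theta(s)=0<f_{1-\theta}(s)$. Equilibrium costs are finite, so $c_i(0)=c_i(1)<\infty$. In state $\theta$, move a small probability to $s$ from a signal $s'$ with $f_\theta(s')>0$. Since $\sigma_i(p)\to-\infty$ as $p\to0$, the cost term for $s$ falls at an unbounded rate. All other terms change at a bounded rate. The deviation is therefore profitable, a contradiction.

The optimal $f_\theta$ is thus interior, so \eqref{e:derivative} does not depend on $s$. By Lemma~\ref{l:rearrange},
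\[
v_ir=\sigma_i(x)-\sigma_i(y)\ge c_i'\Big(\frac{x}{x+y}\Big)>0.
\]
This proves $r>0$ and \eqref{e:pair}. Also $r\le1$, since $g_\theta$ is a probability. Applying $\Phi$ and $\Gamma$ to both sides of \eqref{e:pair} gives \eqref{e:pair2}.
\end{proof}

Let $X_i=\mathbf 1_{a_i=\theta}$. If agent $i$ sees $s$ in situation $I$, define her realized influence by
\[
Y_i=g_\theta(s)-\sum_{s'}f_\theta(s')g_\theta(s').
\]
Set $Y_i=0$ if she has no attention move. Let $\nu_t$ be the probability that $\theta=1$ given the whole history through date $t$, and let $T$ be the last date.

\begin{lemma}\label{l:budget}
The variables $Y_i$ have mean zero, are pairwise orthogonal, and satisfy $\E[X_iY_i]=\E[Y_i^2]$. Moreover,
\[
(\Phi^*)^2\sum_i\E[Y_i^2]\ge4\Var(\nu_T).
\]
\end{lemma}

\begin{proof}
Write $Y_i=\sum_tY_{i,t}$, where $Y_{i,t}=Y_i$ if $i$'s signal is drawn at date $t$ and $Y_{i,t}=0$ otherwise. The variable $Y_{i,t}$ is determined by $\theta$ and the history through $t$. It has mean zero given $\theta$ and the history through $t-1$. So terms with different dates are orthogonal. Terms for different agents at the same date have product zero, since at most one signal is drawn at each date. Next, $Y_i$ is a function of $(\theta,I,s)$ with mean zero given $(\theta,I)$, and $\E[X_i\mid\theta,I,s]=g_\theta(s)$. This gives $\E[X_iY_i]=\E[Y_i^2]$.

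For the inequality, fix a situation $I$ and define
\[
\chi_I(q)=1-\sum_s\frac{f_0(s)f_1(s)}{qf_1(s)+(1-q)f_0(s)},\qquad 0<q<1.
\]
This function is concave. An observer with prior $q$ who sees the signal has a posterior $p$ with
\[
\Var(p)=q(1-q)-\E[p(1-p)]=q(1-q)\chi_I(q).
\]
In particular $\chi_I\ge0$, with strict inequality if $f_0\ne f_1$. Writing each variance as a sum over pairs and using \eqref{e:pair2},
\begin{align}
(\Phi^*)^2\,\E[Y_i^2\mid I]
&=(\Phi^*)^2\sum_\theta\frac{1}{2\mu_\theta}\sum_{s,s'}\pi(s)\pi(s')\,p_\theta(s)p_\theta(s')\big(g_\theta(s)-g_\theta(s')\big)^2\notag\\
&\ge\sum_\theta\frac{1}{2\mu_\theta}\sum_{s,s'}\pi(s)\pi(s')\big(p_\theta(s)-p_\theta(s')\big)^2
=\frac{\Var(p_1\mid I)}{\mu_0\mu_1}=\chi_I(\mu_1).\label{e:step1}
\end{align}
Let $\nu$ and $\nu'$ be the values of $\nu_t$ just before and just after the signal is drawn. Since $\E[\nu\mid I]=\mu_1$, Jensen's inequality gives
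\begin{equation}\label{e:step2}
\chi_I(\mu_1)\ge\E[\chi_I(\nu)\mid I]\ge\E[4\nu(1-\nu)\chi_I(\nu)\mid I]=4\,\E[(\nu'-\nu)^2\mid I].
\end{equation}
The martingale $\nu_t$ moves only when a signal is drawn. Averaging \eqref{e:step1} and \eqref{e:step2} over situations and summing over agents completes the proof.
\end{proof}

The last lemma verifies all of the equilibria that we construct.

\begin{lemma}\label{l:obey}
An agent with stake $v$ and accuracy curve $A$ makes her attention move at the uniform prior, sends a binary report, and receives a binary recommendation. In each state, the recommendation is correct with probability $b+r$ if her report is correct and $b$ otherwise, where $0\le r\le1$. If the recommendation is binding, it is optimal to acquire a binary symmetric signal of precision $\hat p=A(rv)$ and report it. If $b+r\hat p\ge A(v)$, then doing so and following the recommendation is optimal even when it is not binding.
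\end{lemma}

\begin{proof}
The proposed strategy earns $V=v(b+r\hat p)-c(\hat p)$. It suffices to show that at every posterior, the expected reward minus $c$ is at most $V$. Let $q\ge1/2$ be the posterior probability of the likelier state. Following the recommendation yields at most $v(b+rq)-c(q)\le V$, which proves the first claim.

If the recommendation is not binding, she can also ignore it or reverse it. Ignoring it yields at most $vq-c(q)\le vA(v)-c(A(v))$. This is at most $V$, because $\hat p\le A(v)\le b+r\hat p$. The same inequalities give $b\ge(1-r)\hat p\ge(1-r)/2$. So reversing the recommendation succeeds with probability at most $1-b-r(1-q)\le b+rq$, and also yields at most $V$.
\end{proof}

\subsection{Bounds on Accuracy}

\begin{proof}[Proof of Proposition~\ref{p:dissent}]
Let $X=\mathbf 1_{a=\theta}$ and $N=(\sum_i\E[Y_i^2])^{1/2}$. Note that $\sum_i\E[(X_i-X)^2]=D$. By Lemma~\ref{l:budget} and the Cauchy--Schwarz inequality,
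\[
N^2=\E\Big[(X-P)\sum_iY_i\Big]+\sum_i\E[(X_i-X)Y_i]\le N\sqrt{P(1-P)}+N\sqrt D.
\]
Since $a$ is a function of the final history and $\E[\nu_T]=1/2$,
\begin{equation}\label{e:chain}
2P-1=\E[(2a-1)(2\nu_T-1)]\le2\sqrt{\Var(\nu_T)}\le\Phi^*N\le\Phi^*\Big(\sqrt{P(1-P)}+\sqrt D\Big).
\end{equation}
This is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
The first claim of Lemma~\ref{l:foc} implies $0<P<1$. Part (a) is Proposition~\ref{p:dissent} with $D=0$.

For part (b), assume $P>1/2$, since otherwise there is nothing to prove. If an agent randomizes over experiments, replace the lottery by one experiment whose signal also records the outcome of the lottery. This changes neither her cost nor anyone's incentives. Each agent then has a single situation, with $\mu_0=\mu_1=1/2$, and the signals $s_1,\dots,s_n$ are independent given $\theta$.

We use a subscript $\theta$ on expectations and covariances to condition on the state. Let $z_i=\log(f_1(s_i)/f_0(s_i))$ be the log-likelihood ratio of $i$'s signal, and define
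\[
Z=\sum_iz_i,\qquad J=\E_1[Z]-\E_0[Z].
\]
Some agent pays attention, so $J>0$. We will show that
\begin{equation}\label{e:sandwich}
\frac{J}{\Gamma^*}\le\Cov_1(a,Z)+\Cov_0(a,Z)\le\frac{J}{\Gamma(P)},
\end{equation}
which implies the result.

\emph{The first inequality.} Fix agent $i$. For a pair of her signals $s,s'$, write $p=p_1(s)$ and $p'=p_1(s')$, and abbreviate $\pi$, $z_i$ and $g_\theta$ in the same way. We have $f_\theta=2\pi p_\theta$, $\E_1[a\mid s_i]=g_1$ and $\E_0[a\mid s_i]=1-g_0$. Therefore
\[
\Cov_1(a,z_i)+\Cov_0(a,z_i)=4\sum_{p>p'}\pi\pi'(z-z')\Big[pp'(g_1-g_1')+(1-p)(1-p')(g_0'-g_0)\Big],
\]
where the sum is over pairs of signals with $p>p'$, and hence $z>z'$. By \eqref{e:pair2}, applied once in each state, the bracket is at least
\[
\frac{(p-p')(p+p')+(p-p')(2-p-p')}{2\Gamma^*}=\frac{p-p'}{\Gamma^*}.
\]
On the other hand,
\[
\E_1[z_i]-\E_0[z_i]=4\sum_s\pi\,\Big(p-\frac12\Big)z=4\sum_{p>p'}\pi\pi'(z-z')(p-p').
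\]
Summing over agents gives the first inequality in \eqref{e:sandwich}.

\emph{The second inequality.} Let $\alpha=\E_1[a]$ and $\beta=\E_0[a]$, so that $\alpha-\beta=2P-1>0$. Both lie in $(0,1)$ by Lemma~\ref{l:foc}. Let $x_{\theta k}=\E_\theta[Z\mid a=k]$.

Given the signals, the law of $a$ does not depend on $\theta$. So conditional on $a=k$, the law of the signals in state $1$ has a density proportional to $e^Z$ with respect to their law in state $0$. This density is increasing in $Z$, which gives $x_{1k}\ge x_{0k}$. Now
\[
J=\alpha x_{11}+(1-\alpha)x_{10}-\beta x_{01}-(1-\beta)x_{00}.
\]
Replacing each $x_{0k}$ by $x_{1k}$ gives $J\ge(\alpha-\beta)(x_{11}-x_{10})$. Replacing each $x_{1k}$ by $x_{0k}$ gives $J\ge(\alpha-\beta)(x_{01}-x_{00})$. Hence
\begin{align*}
\Cov_1(a,Z)+\Cov_0(a,Z)&=\alpha(1-\alpha)(x_{11}-x_{10})+\beta(1-\beta)(x_{01}-x_{00})\\
&\le\frac{\alpha(1-\alpha)+\beta(1-\beta)}{\alpha-\beta}\,J\ \le\ \frac{2P(1-P)}{2P-1}\,J.
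\end{align*}
The last step uses the concavity of $q(1-q)$ and the fact that $P$ is the average of $\alpha$ and $1-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bound $P\le p^*$ follows from Theorem~\ref{t:bound} together with \eqref{e:entropy} and \eqref{e:ddm}. To attain it, recommend a best agent's report to everyone. Lemma~\ref{l:obey} applies to her with $(b,r)=(0,1)$ and to the others with $(b,r)=(p^*,0)$.

Now suppose $P=p^*$. The relevant ratios are strictly increasing by \eqref{e:entropy} and \eqref{e:ddm}. So in case (a) the first inequality in \eqref{e:pair2} is strict unless $r=1$, and in case (b) the second is strict unless $r=1$.

In case (a), equality holds throughout \eqref{e:chain} with $D=0$, and hence in \eqref{e:step1} and \eqref{e:step2} for every situation. Take a situation in which an agent pays attention. Equality in \eqref{e:step2} forces $\nu=1/2$ almost surely, and so $\mu_1=1/2$. Take two signals with posteriors $p>p'$. Equality in \eqref{e:step1} forces $r=1$ and $x/(x+y)=p^*$ in both states. That is,
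\[
\frac{p}{p'}=\frac{1-p'}{1-p}=\frac{p^*}{1-p^*},
\]
whose only solution is $p=p^*$ and $p'=1-p^*$. The first agent to pay attention therefore moves $\nu_t$ from $1/2$ to $p^*$ or $1-p^*$. Attention is paid only when $\nu_t=1/2$, so nobody else pays attention afterward. It follows that $4\Var(\nu_T)$ equals $(2p^*-1)^2$ times the probability that someone pays attention. By equality in \eqref{e:chain}, this probability is one.

In case (b), combine lotteries over experiments as in the proof of Theorem~\ref{t:bound}. Equality in \eqref{e:sandwich} forces $g_1(s)=1$ and $g_1(s')=0$ whenever $p_1(s)>p_1(s')$. An agent with an informative experiment therefore has exactly two posteriors. Neither equals $1/2$, so her original lottery put no weight on uninformative experiments. In state $1$, one of her signals forces $a=1$ and another forces $a=0$. Signals are independent given the state, so there cannot be two such agents. There is at least one because $P>1/2$.
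\end{proof}

\subsection{Majority Rule and Learning Without Consensus}

For $p\in(1/2,1)$, let $e_m(p)$ be the probability that a majority of $2m+1$ independent signals of precision $p$ is wrong. Let $\rho_m(p)=\binom{2m}{m}(p(1-p))^m$ be the probability that a given one of these signals is pivotal.

\begin{proof}[Proof of Theorem~\ref{t:majority}]
Let $p=A(rv)$ and $u=2p-1$, and omit the argument $p$. Adding two voters changes the outcome only if both oppose a majority of one, so
\[
e_j-e_{j+1}=u\binom{2j+1}{j}(p(1-p))^{j+1}=\frac u2\,\rho_{j+1}.
\]
We also have $\rho_{j+1}/\rho_j=(1-u^2)(2j+1)/(2j+2)$ and $e_j\to0$. Comparing with a geometric series,
\begin{equation}\label{e:em}
e_m=\frac u2\sum_{j>m}\rho_j\le\frac{\rho_{m+1}}{2u}=\frac{2m+1}{2m+2}\cdot\frac{\rho_m}{\Gamma(p)}.
\end{equation}
The sequence $\rho_m$ decreases from $1$ to $0$, so we can choose $m$ with $\rho_{m+1}<r\le\rho_m$. Let $\tilde\rho=\rho_m(2m+1)/(2m+3)$. By \eqref{e:em},
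\[
e_m\le\frac{3\tilde\rho}{2\Gamma(p)}\qquad\text{and}\qquad e_{m+1}\le\frac{\rho_{m+1}}{\Gamma(p)}.
\]

Suppose first that $r\le\tilde\rho$, and write $r=t\tilde\rho+(1-t)\rho_{m+1}$ with $t\in[0,1]$. Collect reports from $2m+3$ agents. With probability $t$, follow the majority of a uniformly random subset of $2m+1$ reports, and otherwise follow the majority of all of them. If the others report signals of precision $p$, each agent is pivotal with probability $r$. By Lemma~\ref{l:obey} this is an equilibrium. Its error is $te_m+(1-t)e_{m+1}\le3r/(2\Gamma(p))$.

Suppose next that $r>\tilde\rho$, and use majority rule with $2m+1$ agents. We have $c'(p)=vr\le v\rho_m(p)$ and $c'$ is unbounded, so some $p'\ge p$ solves $c'(p')=v\rho_m(p')$. By Lemma~\ref{l:obey}, precision $p'$ is an equilibrium. Its error is $e_m(p')\le e_m(p)\le3r/(2\Gamma(p))$. This proves \eqref{e:majority}.

The infimum of the error is at least $\bar\varepsilon$ by Theorem~\ref{t:bound}(b). If $\bar\varepsilon\ge1/8$, it is at most $1/2\le4\bar\varepsilon$. If $\bar\varepsilon<1/8$, then optimizing \eqref{e:majority} over $r$ shows that it is at most
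\[
\frac{3}{2\Gamma^*}=\frac{3\bar\varepsilon(1-\bar\varepsilon)}{1-2\bar\varepsilon}\le4\bar\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
\emph{Lower bound.} Take an equilibrium with $\varepsilon=\max_i\Prob(a_i\ne\theta)$, and combine lotteries over experiments as before. Let
\[
C=\sup_{0<r\le1}\frac1r\left(\frac{A(rv)}{1-A(rv)}-1\right)<\infty.
\]
Fix an agent and a state $\theta$, and let $s$ maximize $p_\theta$. By \eqref{e:pair}, every signal $s'$ satisfies
\[
\frac{p_\theta(s)}{p_\theta(s')}\le1+C\big(1-g_\theta(s')\big).
\]
Average over $s'$ with weights $f_\theta(s')=2\pi(s')p_\theta(s')$. Her error in state $\theta$ is at most $2\varepsilon$, so $2p_\theta(s)\le1+2C\varepsilon$. Hence all of her posteriors satisfy $|2p_1-1|\le2C\varepsilon$. If $2C\varepsilon\le1/2$, then
\[
\sum_s\sqrt{f_0(s)f_1(s)}=\sum_s\pi(s)\sqrt{1-(2p_1(s)-1)^2}\ge\sqrt{1-4C^2\varepsilon^2}\ge e^{-4C^2\varepsilon^2}.
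\]
Let $F_\theta$ be the joint law of all $n$ signals in state $\theta$. No guess can have an error below $\frac12\sum\min(F_0,F_1)$. By the Cauchy--Schwarz inequality and independence,
\[
\varepsilon\ge\frac12\sum\min(F_0,F_1)\ge\frac14\Big(\sum\sqrt{F_0F_1}\Big)^2\ge\frac14e^{-8C^2n\varepsilon^2}.
\]
If $\varepsilon^2\le\log n/(32C^2n)$ and $n$ is large, then $2C\varepsilon\le1/2$ and the right side is at least $n^{-1/4}/4>\varepsilon$. This is a contradiction.

\emph{Upper bound.} Let $n'=2m+1$ be the largest odd number that is at most $n$. A mediator collects reports from $n'$ agents. It privately recommends to each of them her own report with probability $\delta$, and the majority report otherwise. Any remaining agent is told the majority report.

When the others report signals of precision $p$, a reporting agent faces the problem in Lemma~\ref{l:obey} with $r(p)=\delta+(1-\delta)\rho_m(p)$. By continuity, $p=A(r(p)v)$ has a solution in $[A(\delta v),A(v)]$. Since $A'$ is positive and continuous on $[0,v]$, there is a constant $\gamma>0$ with $2p-1\ge\gamma\delta$. By Hoeffding's inequality, every agent's error is at most
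\[
\delta/2+e^{-n'\gamma^2\delta^2/2}.
\]
With $\delta=\gamma^{-1}\sqrt{\log n'/n'}$, this is $O(\sqrt{\log n/n})$. For large $n$ it is below $1-A(v)$, so Lemma~\ref{l:obey} shows that we have an equilibrium even when guesses are freely chosen.
\end{proof}

\subsection{Many States and Repeated Attention}

\begin{proof}[Proof of Theorem~\ref{t:many}]
For a signal $s$ drawn in situation $I$ and state $\theta$, let $z=\log(f_\theta(s)/\pi(s))$. We use the standard formula that the mutual information of an experiment at belief $\mu$ is
\begin{equation}\label{e:variational}
\min_{\pi'}\sum_\theta\mu_\theta\,\mathrm{KL}(f_\theta\,\|\,\pi'),
\end{equation}
where $\mathrm{KL}$ is relative entropy and the minimum is attained at $\pi'=\sum_\theta\mu_\theta f_\theta$. In particular, agent $i$'s expected cost is $\eta_i$ times the expected sum of her $z$'s.

In the first two steps we fix agent $i$ and write $R$ for $v_i/\eta_i$. The constant we obtain is increasing in $R$, so we may then replace it by the maximum over agents.

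\emph{Step 1: optimality conditions.} We first modify her strategy on events of probability zero. If $I$ has positive probability but $(\theta,I)$ does not, set $f_\theta=\pi$. After observations of probability zero, let her use uninformative experiments. In both cases put $z=0$. Her strategy is still a best response.

Fix $(\theta,I)$ with positive probability. Write $g(s)=g_\theta(s)$, and let $h(s)$ be the expected sum of her later $z$'s starting from $(\theta,I,s)$. Define
\[
U(s)=Rg(s)-h(s),\qquad \bar g=\sum_sf_\theta(s)g(s),\qquad \bar h=\sum_sf_\theta(s)\big(z(s)+h(s)\big),\qquad \bar U=R\bar g-\bar h.
\]
Suppose she replaces $f_\theta$ by another distribution $f'$ on the support of $\pi$ and leaves the rest of her behavior unchanged. This may change her later beliefs. By \eqref{e:variational}, however, evaluating each of her experiments against its original $\pi$ can only overstate its cost, and it gives the exact cost when $f'=f_\theta$. So $f_\theta$ maximizes
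\[
\sum_sf'(s)\Big[U(s)-\log\frac{f'(s)}{\pi(s)}\Big].
\]
The unique maximizer is proportional to $\pi e^{U}$, and the maximum is $\log\sum_s\pi(s)e^{U(s)}$. Thus $f_\theta$ has the same support as $\pi$, and
\begin{equation}\label{e:gibbs}
\bar U=\log\sum_s\pi(s)e^{U(s)},\qquad z(s)=U(s)-\bar U.
\end{equation}

The quantities $h(s)$ and $\bar h$ are expected sums of relative entropies, so they are nonnegative. The quantity $U(s)$ is the conditional expectation of a variable that equals $\bar U$ at her next attention move if there is one, and $R\mathbf 1_{a_i=\theta}$ otherwise. Backward induction with \eqref{e:gibbs} gives $U(s)\ge0$ and $\bar U\ge0$. In particular, $0\le\bar h\le R$.

\emph{Step 2: information is bounded by influence.} Let
\[
y=g(s)-\bar g,\qquad\Delta=h(s)-\bar h,\qquad\lambda=1+1/R,\qquad\varphi(t)=e^t-1-t.
\]
By \eqref{e:gibbs}, we have $-z=\Delta-Ry$ and $\bar h-z=R\bar g-U(s)\le R$.

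Let $B$ be the convex function with $B(0)=B'(0)=0$ and $B''(t)=\min(e^{\bar h+t},e^R)$. For all $t$, we have $B(t)\le e^{\bar h}\varphi(t)$ and $B(t)\le e^Rt^2/2$. The first of these is an equality when $\bar h+t\le R$, and in particular at $t=-z$. Now $-z$ is the convex combination of $\lambda\Delta$ and $-(R+1)Ry$ with weights $1/\lambda$ and $1/(R+1)$. Hence
\[
e^{\bar h}\varphi(-z)=B(-z)\le\frac{e^{\bar h}}{\lambda}\varphi(\lambda\Delta)+\frac12(R+1)R^2e^Ry^2.
\]
Take expectations over $s\sim f_\theta$. Since $\E[e^{-z}]=1$ and $\E[y]=0$, we have $\E[\varphi(-z)]=-\E[\Delta]$. This cancels the linear term of $\varphi(\lambda\Delta)/\lambda$ and leaves
\[
0\le\frac{e^{\bar h}}{\lambda}\big(\E[e^{\lambda\Delta}]-1\big)+\frac12(R+1)R^2e^R\,\E[y^2].
\]
Multiply by $e^{\bar h/R}$, which is at most $e$. With $W(t)=(e^{\lambda t}-1)/\lambda$ and $M=2(1+R)^3e^R$, we obtain
\begin{equation}\label{e:bellman}
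W(\bar h)\le\E\big[W(h(s))+My^2\ \big|\ \theta,I\big].
\end{equation}
The function $W$ is convex, with $W(0)=0$ and $W(t)\ge t$. Also, $h(s)$ is the conditional expectation of $\bar h$ at her next attention move, counted as zero if there is none. Alternating \eqref{e:bellman} with Jensen's inequality gives
\begin{equation}\label{e:agent}
\E\Big[\sum z\Big]\le M\,\E\Big[\sum y^2\Big],
\end{equation}
where both sums run over her attention moves.

\emph{Step 3: summing over agents.} Let $X=\mathbf 1_{a=\theta}$. Index the variables $y$ by the agent and the number of her attention move, setting them to zero for moves that do not occur. Exactly as in Lemma~\ref{l:budget}, they have mean zero, are orthogonal, and satisfy $\E[Xy]=\E[y^2]$. Expanding $\E[(X-\E[X]-\sum y)^2]\ge0$ shows that the sum of all the $\E[y^2]$ is at most $\Var(X)\le\varepsilon$.

By \eqref{e:variational}, the expectation of $z$ given the whole preceding history is at least the mutual information between $\theta$ and the signal given that history. Nothing other than signals carries new information about $\theta$. By the chain rule, the expected sum of all the $z$'s is at least the mutual information between $\theta$ and the final history, which is at least $\mathcal I(\theta;a)$. Summing \eqref{e:agent} over agents gives $\mathcal I(\theta;a)\le M\varepsilon$.

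Finally, let $H>0$ be the entropy of the prior. By Fano's inequality, there is $\varepsilon_0>0$, depending only on the prior, such that $\varepsilon<\varepsilon_0$ implies $\mathcal I(\theta;a)\ge H/2$. The last claim follows with $k_0=\min(\varepsilon_0,H/4)$.
\end{proof}

\end{document}
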